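\documentclass[aps,prl,twocolumn,longbibliography]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\prlsec}[1]{\textit{#1.---}}
\newcommand{\thm}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\Hrel}{H_{\text{rel}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A support that acts on position alone can cancel time-dilation decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Time dilation couples the centre of mass of a composite quantum system to its internal energy and causes decoherence. Toro\v{s}, Gro{\ss}ardt and Bassi argued that a supporting potential can partially cancel this coupling, because the potential itself depends on the internal variables. Pikovski et~al.\ argued that a potential without this dependence cannot cancel it. We show that a static potential depending only on position can cancel it to any accuracy. An explicit lattice removes the gravitational coupling for all internal energies at once. We then characterize the effective Hamiltonians that such supports can produce: the only constraint is that the effective mass is at least the true mass. In particular, for finitely many internal and motional levels, one support keeps the decoherence below any prescribed bound for all times. In a container, neither set of levels can be infinite if the level spacings are to match exactly.
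\end{abstract}

\maketitle

Since the internal energy of a composite system contributes to its inertia and its weight, the centre of mass (c.m.) becomes entangled with the internal degrees of freedom and loses coherence~\cite{Zych:2011,Pikovski:2015}. For a system of rest mass $M$ in a homogeneous gravitational field, the Hamiltonian to order $1/c^2$ is~\cite{Pikovski:2015,Toros:2017}
\begin{equation}\label{eq:H}
H=H_{\text{cm}}+\left(1-\frac{\mathbf P^2}{2M^2c^2}+\frac{gX}{c^2}\right)\Hrel+U_{\text{ext}},
\end{equation}
where $X$ is the height of the c.m., $\Hrel$ is the internal Hamiltonian and $U_{\text{ext}}$ holds the system against gravity.

The role of $U_{\text{ext}}$ has been disputed. Toro\v{s}, Gro{\ss}ardt and Bassi~\cite{Toros:2017} considered a support containing the term $-(M+\Hrel/c^2)gX$, which removes the gravitational coupling. Pikovski et~al.~\cite{Comment} objected that only gravity couples to mass-energy in this way, and concluded that external potentials do not cancel the decoherence. In their Reply~\cite{Reply}, Toro\v{s} et~al.\ argued that a realistic support depends on the internal variables at order $1/c^2$, so that a partial cancellation is possible in principle. Both sides thus tie cancellation to a dependence of $U_{\text{ext}}$ on the internal state.

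Later work confirmed the coupling in Eq.~\eqref{eq:H} from microscopic models~\cite{Zych:2019,Schwartz:2019}, including ions in electric traps~\cite{Martinez:2022}. It was found to persist in harmonic traps~\cite{Haustein:2019}, above a mirror~\cite{Tobar:2022} and in periodic lattices~\cite{Chu:2025,Bagci:2026}. Motional shifts of ion clocks can be compensated, for example by a state-dependent Stark shift~\cite{Dube:2014} (see also Ref.~\cite{Lide:2026}), and a linear potential can compensate gravity for one value of the mass~\cite{Shibata:2020}. Without gravity, a logarithmic potential has mass-independent level spacings~\cite{Quigg:1977}. To our knowledge, what a general position-only support can do to the decoherence has not been determined.

Here we take $U_{\text{ext}}=U(X)$, exactly as in Ref.~\cite{Comment}, and we: i)~give an explicit $U$ that removes the gravitational coupling for all internal energies, with an error bound; ii)~determine which effective Hamiltonians of Schr\"odinger form can be produced by some $U$; iii)~cancel both couplings in Eq.~\eqref{eq:H}, uniformly in time, and show how far this can be pushed.

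In an eigenstate of $\Hrel$ with eigenvalue $e$ the system has mass $\mu=M+e/c^2>0$. We describe its vertical motion by
\begin{equation}\label{eq:HU}
H_U(\mu)=\frac{P^2}{2\mu}+\mu gX+U(X)
\end{equation}
in a container $0<X<L$ with Dirichlet walls. The total Hamiltonian is $\Hrel+H_U(M+\Hrel/c^2)$, as in Ref.~\cite{Haustein:2019}. For the vertical motion it reproduces every term of Eq.~\eqref{eq:H} that involves $\Hrel$.

Let $E_n(\mu)$ and $\psi_n(\mu)$, $n\ge1$, be the levels and the real normalized eigenfunctions, with positive slope at $X=0$. The Hellmann--Feynman theorem gives
\begin{equation}\label{eq:HF}
\partial_\mu E_n=g\av{X}_n-\frac{\av{P^2}_n}{2\mu^2}.
\end{equation}
Divided by $c^2$, this is the sum of the gravitational and second-order Doppler shifts of the internal clock. To order $1/c^2$, the coherence between levels $n$ and $n'$ acquires the phase $te\,\partial_\mu(E_n-E_{n'})/\hbar c^2$, and the average over $e$ produces the decoherence.

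The effect lies in the dependence on $\mu$, so we need a strong notion of approximation. Fix a compact interval $I$ of positive masses. A sequence of Hamiltonians \emph{converges spectrally} if, for each $n$, the $n$-th level converges together with all its $\mu$-derivatives and the $n$-th eigenfunction converges in norm, uniformly on $I$. By expansion in eigenfunctions, the evolution of every state then converges on bounded time intervals.

\prlsec{1. Gravitational coupling}
Take any smooth potential $V(X)$ and add to it a lattice whose depth grows with height:
\begin{equation}\label{eq:lattice}
U(X)=V(X)+\hbar\,\frac{d}{dX}\left(\sqrt{gX}\,\sin kX\right).
\end{equation}
This potential contains neither the mass nor $c$.

\thm{Theorem 1} \emph{As $k\to\infty$, $H_U(\mu)$ converges spectrally to $P^2/2\mu+V(X)$, on every $I$. Moreover, for all $k$, $\mu$ and $n$,}
\begin{equation}\label{eq:bound}
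\left|\mu\,\partial_\mu E_n+T_n\right|\le\eta\left(13\mu gL+18T_n+8\Delta_nV\right).
\end{equation}
\emph{Here $\eta=\mu\sqrt{gL}/\hbar k$, $\Delta_nV$ is the standard deviation of $V$ in $\psi_n$, and $T_n$ is the kinetic energy of the slow envelope of $\psi_n$, defined in Eq.~\eqref{eq:T}. It tends to the kinetic energy of the limiting eigenstate.}

\smallskip
(See Appendices A1 and A2 for the proof.) Comparison of Eqs.~\eqref{eq:HF} and~\eqref{eq:bound} shows that the height has dropped out of the clock rate, up to an error of order $\eta$. In the limit, the lattice acts as the counter-potential $-(M+\Hrel/c^2)gX$ of Ref.~\cite{Toros:2017}. Classically, a support that balances the weight for every internal energy must depend on that energy~\cite{Reply}. In quantum mechanics it need not.

It is known that a potential $A(X)\cos kX$ with large $k$ acts as an attractive potential quadratic in $A$~\cite{Borisov:2006,Duchene:2014,Novicenko:2019}. What we use is that this potential, $-\mu A^2/\hbar^2k^2$, is exactly proportional to the inertial mass. It can therefore balance the weight of all internal states at once.

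The result agrees with redshift measurements~\cite{Chou:2010,Bothwell:2022}, which compare clocks under the same local conditions. The lattice~\eqref{eq:lattice} imprints a ripple on the wave function, with kinetic energy $\mu gX$ at height $X$. The Doppler shift of this motion, $-gX/c^2$, compensates the gravitational shift. The condition $\eta\ll1$ is restrictive: for lithium in a lattice of period $266$\,nm, $\hbar k/\mu\approx0.2$\,m/s, which limits $L$ to tens of micrometres at most.

\prlsec{2. General supports}
The kinetic coupling survives in Theorem 1, since the limit still contains $P^2/2\mu$. To see what else is possible, call a family $h(\mu)$ \emph{attainable} if it is the spectral limit of $H_{U_\nu}(\mu)+C_\nu\mu$ for some smooth potentials $U_\nu(X)$ and real constants $C_\nu$. The term $C_\nu\mu$ amounts to a shift of the zero of the gravitational potential. It rescales all internal frequencies by a common factor and couples nothing to the c.m.

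\thm{Theorem 2} \emph{Let $m>0$ and $W$ be smooth real functions on $[0,L]\times I$. The family}
\begin{equation}\label{eq:target}
h(\mu)=P\,\frac{1}{2m(X,\mu)}\,P+W(X,\mu)
\end{equation}
\emph{is attainable if and only if $m(X,\mu)\ge\mu$ everywhere.}

\smallskip
(See Appendix A3.) There is no condition on $W$. A position-only support can therefore cancel, reverse or amplify the gravitational coupling, or replace it by any smooth function of height and internal energy. It can also make $m$ independent of $\mu$, which removes the kinetic coupling.

\prlsec{3. Cancellation for all times}
A small error in the levels still leads to decoherence after a long time. However, finitely many such errors can be removed exactly. Choose a constant $m\ge\max I$ and any smooth $V$, for example a double well with minima at different heights. Let
\begin{equation}\label{eq:h0}
h=\frac{P^2}{2m}+V(X)
\end{equation}
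have levels $\mathcal E_n$ and eigenfunctions $\phi_n$, and let $\Pi$ project on $\phi_1,\dots,\phi_N$. Note that $h$ does not depend on the internal state.

\thm{Theorem 3} \emph{Given distinct $\mu_1,\dots,\mu_J\in I$, integers $N\ge1$ and $p\ge0$, and $\epsilon>0$, there are a smooth $U(X)$ and a constant $C$ such that, for all $n\le N$ and $j\le J$,}
\begin{equation}\label{eq:match}
E_n(\mu)+C\mu=\mathcal E_n+O\!\left(|\mu-\mu_j|^{p+1}\right)
\end{equation}
\emph{as $\mu\to\mu_j$, and $\|\psi_n(\mu)-\phi_n\|\le\epsilon$ on $I$. Consequently there is a constant $\Gamma$ such that, for all $t\in\mathbb R$ and $\mu\in I$,}
\begin{multline}\label{eq:alltime}
\left\|\left(e^{-i[H_U(\mu)+C\mu]t/\hbar}-e^{-iht/\hbar}\right)\Pi\right\|\\
\le\sqrt N\left(2\epsilon+\Gamma|t|\min_j|\mu-\mu_j|^{p+1}\right).
\end{multline}

(See Appendix A4.) Two choices of the masses are of interest.

i)~Let the $\mu_j$ be the masses of the populated internal levels. Then the term growing with $t$ vanishes, and the system evolves approximately under the uncoupled Hamiltonian $h+(1-C/c^2)\Hrel-CM$. Consider any initial state, possibly mixed or correlated, with probability at most $\delta$ outside the selected internal and motional levels. Applying Eq.~\eqref{eq:alltime} to a purification gives, for the c.m.\ state,
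\begin{multline}\label{eq:trace}
\sup_{t\in\mathbb R}\tfrac12\left\|\rho_{\text{cm}}(t)-e^{-iht/\hbar}\rho_{\text{cm}}(0)\,e^{iht/\hbar}\right\|_1\\
\le2\sqrt N\,\epsilon+2\sqrt\delta .
\end{multline}
If $\Hrel$ has discrete spectrum, the right-hand side can be made arbitrarily small for any given state, including one that is internally thermal. One first chooses $J$ and $N$, and then $\epsilon$. A superposition of two heights then keeps its coherence indefinitely.

ii)~Take $J=1$, $\mu_1=M$ and $p=1$. Now $U$ depends neither on $c$ nor on the internal structure, and the first $N$ levels have exactly the same clock rate~\eqref{eq:HF}. A state in their span deviates from its evolution at mass $M$ by $O(c^{-2})+O(c^{-4}t)$, up to a phase. In a harmonic trap the deviation is $O(c^{-2}t)$~\cite{Haustein:2019}. Thus the decoherence that accumulates at order $1/c^2$ is absent, whatever the internal system.

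Theorem 3 also holds for $g=0$. Applying it to each axis gives the same conclusions in three dimensions, with a support $U_1(X)+U_2(Y)+U_3(Z)$.

The restriction to finitely many exact conditions is necessary. For every continuous $U$, the min-max principle gives
\begin{equation}\label{eq:weyl}
\left|E_n(\mu)-\frac{\pi^2\hbar^2n^2}{2\mu L^2}\right|\le\mu gL+\max|U|.
\end{equation}
Each spacing $E_n-E_{n'}$, $n\ne n'$, therefore diverges as $\mu\to0$. It is real analytic for $\mu>0$, since the levels are simple~\cite{Kato}. Hence it takes any given value at only finitely many points of $I$, each with finite multiplicity, so $J$ and $p$ cannot be infinite. Equation~\eqref{eq:weyl} also shows that $|E_n(\mu_1)-E_n(\mu_2)|\to\infty$ as $n\to\infty$ if $\mu_1\ne\mu_2$. So $N$ cannot be infinite for two distinct masses.

A note. Without the ceiling, a two-level clock admits an exact solution that needs no lattice. Above a hard floor at $X=0$, take $U=g\sqrt{\mu_1\mu_2}\,X$, an additional downward force close to the weight. The substitution $X\to sX$, $P\to P/s$ with $s=\sqrt{\mu_1/\mu_2}$ turns $H_U(\mu_2)$ into $H_U(\mu_1)$. All levels of the two internal states then coincide, whereas for the ordinary bouncer they scale as $\mu^{1/3}$~\cite{Tobar:2022}.

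These results have two limitations. First, the proofs of Theorems 2 and 3 give no bound on the depth or the fineness of $U$, so they do not provide a practical design. Second, Eq.~\eqref{eq:HU} omits the relativistic corrections to the c.m.\ motion itself, whose cross terms with $\Hrel$ start at order $1/c^4$. Case ii), where $U$ is fixed as $c\to\infty$, is unaffected by this omission. The all-time statement~\eqref{eq:trace} is a theorem about Eq.~\eqref{eq:HU}.

We conclude that the support can cancel time-dilation decoherence, as Toro\v{s} et~al.\ suggested. The cancellation can be made as complete as desired, and it requires no dependence of the potential on the internal variables. The conclusion of Ref.~\cite{Comment} holds for the usual traps, but it does not follow from Eq.~\eqref{eq:H}. For a supported system, the amount of decoherence is a property of the support.

\appendix

\section*{Appendix}

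\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We set $\hbar=1$, and primes denote derivatives in $X$. For use in Appendix A4, we let the operators depend on an additional parameter $a$ in a closed finite-dimensional cube. Spectral convergence is then required to be uniform in $a$ as well. In the definition of attainability, $U_\nu$ may depend smoothly on $a$, while $C_\nu$ may not.

Spectral convergence is defined by countably many distances and is therefore metrizable. In particular, a spectral limit of attainable families is attainable.

\subsection*{A1: A convergence criterion}

For $h$ as in Eq.~\eqref{eq:target} and real $z$, the equation $h\psi=z\psi$ is equivalent to
\begin{equation}\label{eq:system}
y'=By,\qquad B=\begin{pmatrix}0&2m\\W-z&0\end{pmatrix},
\end{equation}
with $y=(\psi,\psi'/2m)$. The following lemma is a version of the classical continuous-dependence theorem for differential equations~\cite{Kurzweil:1957}.

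\thm{Lemma} \emph{Let $h_\nu$ be regular Dirichlet Sturm--Liouville operators. Suppose that the solutions of $h_\nu\psi=z\psi$ are $\psi=f_\nu y_1$, where $f_\nu>0$, $y'=B_\nu y$ and $(B_\nu)_{12}>0$. Suppose that, uniformly in $\mu$, $a$ and bounded $z$:}

\emph{(a) the $h_\nu$ have a common lower bound;}

\emph{(b) $f_\nu\to1$ in $L^2$;}

\emph{(c) for each derivative $D$ in $(z,\mu)$ of order $\ge0$, $\int_0^L|DB_\nu|$ is bounded in $\nu$, and $\int_0^XD(B_\nu-B)\to0$ uniformly in $X$.}

\emph{Then $h_\nu\to h$ spectrally.}

\smallskip
\emph{Proof.} Let $y^\nu$ and $y$ be the solutions with initial value $(0,1)$, and put $R_\nu(X)=\int_0^X(B_\nu-B)$. Integration by parts gives
\begin{equation}
y^\nu-y=\int_0^XB_\nu(y^\nu-y)+R_\nu y-\int_0^XR_\nu By .
\end{equation}
By (c) and Gronwall's inequality, $y^\nu\to y$ uniformly. The derivatives of $y^\nu$ in $(z,\mu)$, up to any fixed order, solve a block-triangular linear system whose blocks are multiples of the $DB_\nu$. The same argument shows that they converge too.

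The levels of $h_\nu$ are the zeros in $z$ of $y_1^\nu(L)$, and those of $h$ are the zeros of $y_1(L)$. The latter zeros are simple. Indeed, Eq.~\eqref{eq:system} gives $(y_2\partial_zy_1-y_1\partial_zy_2)'=y_1^2$, so that $y_2(L)\,\partial_zy_1(L)=\int_0^Ly_1^2>0$ at each of them.

Because the convergence is $C^1$ in $z$, for large $\nu$ the zeros of the two functions correspond one to one on any bounded interval whose ends are not levels of $h$. By (a), there are no further zeros below a fixed value of $z$. Hence the $n$-th level converges, and implicit differentiation gives the convergence of its $\mu$-derivatives. By (b), $f_\nu y^\nu_1$ at that level converges in $L^2$ to the corresponding nonzero $y_1$, and so the normalized eigenfunctions converge. Uniformity in $(\mu,a)$ follows from compactness. \hfill$\square$

\smallskip
We use two special cases. First, if $m_\nu\to m$ and $W_\nu\to W$ uniformly with all $\mu$-derivatives, the operators~\eqref{eq:target} converge spectrally.

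Second, let $w=b(X,\mu,a)\sin kX$ be continuously differentiable in $X$, with $b$ and all its $\mu$-derivatives continuous. Then, as $k\to\infty$,
\begin{equation}\label{eq:osc}
\frac{P^2}{2\mu}+W+w'\;\longrightarrow\;\frac{P^2}{2\mu}+W-\mu b^2
\end{equation}
spectrally. To see this, take $f_k=1$ and $y=(\psi,\psi'/2\mu-w\psi)$, for which
\begin{equation}
B_k=\begin{pmatrix}2\mu w&2\mu\\W-z-2\mu w^2&-2\mu w\end{pmatrix}.
\end{equation}
Since $2w^2=b^2(1-\cos2kX)$, condition (c) follows from the Riemann--Lebesgue lemma, which holds uniformly on compact families of continuous functions. Condition (a) holds because the quadratic form of the operator is
\begin{equation}
\int_0^L\left[\frac{|\psi'-2\mu w\psi|^2}{2\mu}+(W-2\mu w^2)|\psi|^2\right].
\end{equation}

\subsection*{A2: The lattice}

The first claim of Theorem 1 is Eq.~\eqref{eq:osc} with $b=\sqrt{gX}$ and $W=V+\mu gX$.

For the bound, we drop the index $n$ and define
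\begin{equation}
w=\sqrt{gX}\sin kX,\quad Q=\int_0^Xw,\quad f=e^{2\mu Q}.
\end{equation}
Write $\psi=f\chi$, where $\chi$ is the envelope. Since $f''/2\mu f=w'+2\mu w^2$, the eigenvalue equation becomes
\begin{equation}\label{eq:env}
(f^2\chi')'=2\mu f^2(\mathcal V-E)\chi,
\end{equation}
with $\mathcal V=V+\mu gX\cos2kX$. Multiplying by $\chi$ and integrating, we obtain
\begin{equation}\label{eq:T}
E=T+\av{\mathcal V},\qquad T=\frac1{2\mu}\int_0^Lf^2\chi'^2 .
\end{equation}

From $\psi'=f\chi'+2\mu w\psi$ we have
\begin{equation}
\frac{\av{P^2}}{2\mu}=T+2\mu\av{w^2}+\int_0^LQ'f^2(\chi^2)' .
\end{equation}
We integrate the last term by parts and use Eq.~\eqref{eq:env}. There are no boundary terms, since $\chi$ vanishes at the walls. Equation~\eqref{eq:HF} then gives the exact identity
\begin{multline}\label{eq:identity}
\mu\,\partial_\mu E+T=\mu\av{gX\cos2kX}\\
+4\mu\int_0^LQ\left[\frac{f^2\chi'^2}{2\mu}+(\mathcal V-E)\psi^2\right].
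\end{multline}

Let $S(X)=\int_0^Xgx\cos2kx\,dx$. The second mean value theorem gives $|S|\le gL/k$ and $|Q|\le2\sqrt{gL}/k$. Also $\|\psi'\|\le\sqrt{2\mu T}+2\mu\sqrt{gL}$. The first term on the right of Eq.~\eqref{eq:identity} equals $-2\mu\int S\psi\psi'$, so its modulus is at most
\begin{equation}\label{eq:first}
\eta\left(2\sqrt{2T\mu gL}+4\mu gL\right)\le\eta\,(2T+5\mu gL).
\end{equation}
For the second term, $|4\mu Q|\le8\eta$, and Eq.~\eqref{eq:T} implies $\av{|\mathcal V-E|}\le T+\Delta V+\mu gL$. Its modulus is thus at most $8\eta(2T+\Delta V+\mu gL)$. The sum of the two estimates is Eq.~\eqref{eq:bound}.

Finally, $T$ stays bounded as $k\to\infty$, by Eq.~\eqref{eq:T} and the convergence of $E$. Equations~\eqref{eq:T} and~\eqref{eq:first} then give $T=E-\av V+O(\eta)$, which tends to the kinetic energy of the limiting eigenstate.

\subsection*{A3: Attainable Hamiltonians}

We prove Theorem 2 in three steps, allowing $m$ and $W$ to depend smoothly on $a$.

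\emph{Step 1: arbitrary $W$, with $m=\mu$.} We generate successive powers of $\mu$ by nested oscillations. The idea is borrowed from the control of inhomogeneous ensembles~\cite{Li:2006}, with height in place of time.

Let $\mathcal P_d$ be the set of potentials
\begin{equation}
W=C\mu+\sum_{q=0}^d\mu^qW_q(X,a),
\end{equation}
with $C$ constant and $W_q$ smooth, and write $K[W]=P^2/2\mu+\mu gX+W$. We claim that $K[W]$ is attainable for every $W\in\mathcal P_d$. For $d=0$ this holds by definition.

Assume the claim for $d$. Take $W\in\mathcal P_d$, a smooth $F(X,a)$ and a constant $\beta>0$, and set
\begin{equation}
b=\beta-\frac{\mu^dF}{2\beta}.
\end{equation}
The potential $W+\beta^2\mu+(b\sin kX)'$ belongs to $\mathcal P_d$ for every $k$. By Eq.~\eqref{eq:osc}, the family
\begin{equation}
K[W+\beta^2\mu-\mu b^2]=K\!\left[W+\mu^{d+1}F-\frac{\mu^{2d+1}F^2}{4\beta^2}\right]
\end{equation}
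is attainable. Letting $\beta\to\infty$ shows that $K[W+\mu^{d+1}F]$ is attainable, which is the claim for $d+1$.

A smooth function of $(X,\mu,a)$ can be approximated by polynomials, uniformly with all derivatives. Hence $P^2/2\mu+W$ is attainable for every smooth $W$.

\emph{Step 2: arbitrary $m\ge\mu$.} Replacing $m$ by $m+s$ and letting $s\to0^+$, we may assume $\sigma=m/\mu-1\ge\sigma_0>0$. Divide $[0,L]$ into $\nu$ equal cells. Let $r_\nu(X)\ge0$ be smooth, and in each cell let it have integral $L/\nu$ and support of length at most $L/\nu^2$. Define
\begin{equation}
f_\nu=(1+\sigma r_\nu)^{-1/2},\quad h_\nu=\frac{P^2}{2\mu}+W+\frac{f_\nu''}{2\mu f_\nu}.
\end{equation}
Each $h_\nu$ is attainable by Step 1. With $\psi=f_\nu\chi$ and $y=(\chi,f_\nu^2\chi'/2\mu)$, its eigenvalue equation has the matrix
\begin{equation}
B_\nu=\begin{pmatrix}0&2\mu+2(m-\mu)r_\nu\\f_\nu^2(W-z)&0\end{pmatrix}.
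\end{equation}

We check the conditions of the Lemma. The quadratic form of $h_\nu$ is $\int(f_\nu^2|\chi'|^2/2\mu+W|\psi|^2)$, which gives (a). We have $0<f_\nu\le1$, and $f_\nu=1$ outside a set of measure at most $L/\nu$, which gives (b).

The $\mu$-derivatives of $f_\nu^2$ vanish outside that set. They are bounded uniformly in $\nu$, since each is a sum of terms $f_\nu^2(r_\nu f_\nu^2)^j$ multiplied by derivatives of $\sigma$, and $r_\nu f_\nu^2\le1/\sigma_0$. Moreover $\int_0^Lr_\nu=L$, and $\int_0^XG\,(r_\nu-1)\to0$ uniformly for $G$ in any compact family of continuous functions. This gives (c). Therefore $h_\nu\to h$, and $h$ is attainable.

\emph{Step 3: necessity.} Fix $\mu$. For any operator~\eqref{eq:target}, with levels $\lambda_n$ and eigenfunctions $u_n$, and any smooth real $F(X)$, the Thomas--Reiche--Kuhn sum rule reads
\begin{equation}
\sum_n(\lambda_n-\lambda_1)\,\av{u_n|F|u_1}^2=\int_0^L\frac{u_1^2F'^2}{2m}.
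\end{equation}
It follows by evaluating the quadratic form of $h-\lambda_1$ on $Fu_1$.

Apply it to $H_{U_\nu}(\mu)+C_\nu\mu$, where the mass on the right is $\mu$, and let $\nu\to\infty$. Every term on the left is nonnegative and converges. Fatou's lemma gives, for the ground state $u_1$ of the limit,
\begin{equation}
\int_0^L\frac{u_1^2F'^2}{2m}\le\int_0^L\frac{u_1^2F'^2}{2\mu}.
\end{equation}
Since $u_1>0$ in the interior and $F'$ is arbitrary, $m\ge\mu$.

\subsection*{A4: Exact matching of the levels}

We turn the approximation into an equality by a topological argument. Arguments of this kind are used to prescribe part of the spectrum of a single operator~\cite{CdV:1987,Behrndt:2021}.

We first need perturbations that move the levels of Eq.~\eqref{eq:h0} independently. Their construction is standard~\cite{Poschel:1987}. Write $[u,v]=uv'-u'v$. Let $\theta_n$ be a second solution of the differential equation at energy $\mathcal E_n$, with $[\phi_n,\theta_n]=1$, and put $v_n=2(\phi_n\theta_n)'$. Integration by parts gives
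\begin{equation}
\int_0^L\phi_l^2v_n=\int_0^L\left(\phi_l\theta_n[\phi_l,\phi_n]+\phi_l\phi_n[\phi_l,\theta_n]\right).
\end{equation}
For $l=n$ this equals 1. For $l\ne n$ the integrand is the derivative of $[\phi_l,\phi_n][\phi_l,\theta_n]/[2m(\mathcal E_l-\mathcal E_n)]$, which vanishes at both walls. Thus $\av{\phi_l|v_n|\phi_l}=\delta_{ln}$.

Let $\ell_{jq}(\mu)$, with $j\le J$ and $0\le q\le p$, be Hermite interpolation polynomials, so that $\partial_\mu^{q'}\ell_{jq}(\mu_{j'})=\delta_{jj'}\delta_{qq'}$. For $a=(a_{njq})\in\mathbb R^{NJ(p+1)}$ define
\begin{equation}
h_a(\mu)=h+\sum_{n\le N}\alpha_nv_n,\quad\alpha_n=\sum_{j,q}a_{njq}\,\ell_{jq}(\mu).
\end{equation}
For $n\le N$, the $n$-th level of $h_a(\mu)$ is analytic in $\alpha$ and equals $\mathcal E_n+\alpha_n+O(|\alpha|^2)$. Subtract $\mathcal E_n$ from it, and let $\Phi_{njq}(a)$ be the $q$-th $\mu$-derivative of the result at $\mu_j$. The chain rule gives $\Phi(a)=a+O(|a|^2)$.

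Choose $r>0$ so small that, on the cube $|a|_\infty\le r$, we have $|\Phi(a)-a|_\infty\le r/2$, and the first $N$ eigenfunctions of $h_a(\mu)$ lie within $\epsilon/2$ of the $\phi_n$ for all $\mu\in I$.

Since $m\ge\max I$, the family $h_a(\mu)$ is attainable, uniformly on the cube, by Appendix A3. Hence there are a smooth $U(X,a)$ and a constant $C$ with two properties. The first $N$ eigenfunctions of $H_U(\mu)+C\mu$ lie within $\epsilon/2$ of those of $h_a(\mu)$. The continuous map $\tilde\Phi$, defined like $\Phi$ from the levels of $H_U(\mu)+C\mu$, satisfies $|\tilde\Phi-\Phi|_\infty\le r/2$.

The map $a\mapsto a-\tilde\Phi(a)$ therefore sends the cube into itself. By Brouwer's theorem it has a fixed point $a_*$, and there $\tilde\Phi(a_*)=0$. The potential $U(X,a_*)$ satisfies Eq.~\eqref{eq:match} and $\|\psi_n(\mu)-\phi_n\|\le\epsilon$.

It remains to bound the evolution. Put $\tilde H=H_U(\mu)+C\mu$ and $\tilde E_n=E_n(\mu)+C\mu$. Then
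\begin{multline}
(e^{-i\tilde Ht}-e^{-iht})\phi_n=(e^{-i\tilde Ht}-e^{-i\mathcal E_nt})(\phi_n-\psi_n)\\
+(e^{-i\tilde E_nt}-e^{-i\mathcal E_nt})\psi_n ,
\end{multline}
whose norm is at most $2\epsilon+|t||\tilde E_n-\mathcal E_n|$. Taylor's theorem at the nearest $\mu_j$ bounds $|\tilde E_n-\mathcal E_n|$ by $\Gamma\min_j|\mu-\mu_j|^{p+1}$. The Cauchy--Schwarz inequality over $n\le N$ then gives Eq.~\eqref{eq:alltime}.

The estimate quoted in case ii) follows from the same identity, with $h$ replaced by $H_U(M)+CM$ and $\phi_n$ by $\psi_n(M)$, because $\|\psi_n(\mu)-\psi_n(M)\|=O(|\mu-M|)$ at fixed $U$.

\end{document}
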